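\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\tr}{tr}

\title{\bf Exact Stability for $t$-Intersecting Families \\ of Perfect Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lindzey proved that for large $n$, an intersecting family of more than $(1-1/\sqrt e+\epsilon)(2n-3)!!$ perfect matchings of $K_{2n}$ has a common edge. We extend this to $t$-intersecting families for all $1\le t\le n$ at once: for $n>n(\epsilon)$, a $t$-intersecting family whose size exceeds $1-1/\sqrt e+\epsilon$ times the maximum lies in a Frankl family. This gives a complete intersection theorem for perfect matchings of large complete graphs. When $n-t$ exceeds an absolute constant, we also find the exact stability threshold and all families that attain it. The threshold is a $1-\exp(-\min\{1/2,(n-t)^2/4n\})+o(1)$ fraction of the maximum. The proof applies to permutations too, where it sharpens a recent stability theorem of Keller, Kupavskii, Lifshitz, and Sheinfeld. Our main tool is the spread lemma, applied around varying centers in the hypercube.
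\end{abstract}

\section{Introduction}

We call a family $\cF$ of perfect matchings of a graph \emph{$t$-intersecting} if $|m\cap m'|\ge t$ for all $m,m'\in\cF$, and \emph{intersecting} when $t=1$. The simplest examples are the \emph{canonical} families, which consist of all perfect matchings through $t$ given disjoint edges. For $K_{2n}$ and $t=1$ these are the largest examples~\cite{MM05}, and Lindzey showed that they are stable.

\begin{theorem}[\cite{Lin18a}]\label{thm:old}
Let $\epsilon>0$ and $n>n(\epsilon)$. If an intersecting family of perfect matchings of $K_{2n}$ has more than $(1-1/\sqrt e+\epsilon)(2n-3)!!$ members, then it lies in a canonical family.
\end{theorem}

He later proved a version for each fixed $t$~\cite{Lin18b}. Our aim is to remove the restriction on $t$ and to make the threshold exact. The bipartite case needs no extra work, so throughout the paper
\[
(G,\beta)=(K_{2n},2)\qquad\text{or}\qquad (G,\beta)=(K_{n,n},1),
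\]
and $\cM$ is the set of perfect matchings of $G$.

For large $t$ the canonical families are no longer the largest. Given $0\le r\le (n-t)/2$ and a matching $T$ of $G$ with $t+2r$ edges, the \emph{Frankl family}
\[
\cA_T:=\{m\in\cM: |T\setminus m|\le r\}
\]
is $t$-intersecting, and it is canonical when $r=0$. Let $a_r$ be its size, and put $M=M(n,t):=\max_r a_r$. Our first result is the following.

\begin{theorem}\label{thm:stab}
Let $\epsilon>0$ and $n>n(\epsilon)$. For every $1\le t\le n$, each $t$-intersecting family $\cF\subseteq\cM$ with $|\cF|>(1-e^{-1/\beta}+\epsilon)M(n,t)$ lies in a Frankl family.
\end{theorem}

For fixed $t$, the Frankl families with $r\ge1$ have size $o(M)$, so Theorem~\ref{thm:old} is the case $\beta=2$, $t=1$.

To describe the exact threshold, fix $T$ as above and let $U$ be the set of vertices that $T$ leaves uncovered. Write $m[U]$ for the set of edges of $m$ inside $U$. The \emph{trace} of $m\in\cM$ is
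\[
\tr(m):=\begin{cases} m[U] & \text{if } r=0,\\ (T\setminus m)\cup m[U] & \text{if } r\ge1.\end{cases}
\]
If $r=0$, a \emph{full trace} is a matching of $n-t-1$ edges inside $U$. If $r\geq1$, it is the union of $r+1$ edges of $T$ and a perfect matching of $G[U]$. For a full trace $Y$, define
\begin{align*}
\cH_{T,Y}:=\{m:|T\setminus m|<r\}&\cup\{m:|T\setminus m|=r,\ \tr(m)\cap Y\ne\emptyset\}\\
&\cup\{m:|T\setminus m|=r+1,\ \tr(m)=Y\}.
\end{align*}
The size $h_r$ of this family is given by~\eqref{eq:h} below. Let $H=H(n,t)$ be the maximum of $h_r$ over $0\le r\le\min\{t,(n-t)/2\}$. We can now state our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $u_0$ such that the following holds whenever $t\ge1$ and $n-t\ge u_0$. The largest size of a $t$-intersecting family of $\cM$ that lies in no Frankl family is exactly $H(n,t)$, and every such family of this size has the form $\cH_{T,Y}$. Moreover,
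\[
\frac{H(n,t)}{M(n,t)}=1-\exp\left(-\min\left\{\frac1\beta,\frac{(n-t)^2}{4n}\right\}\right)+o(1)\qquad\text{as } n-t\to\infty.
\]
\end{theorem}

For $K_{2n}$, the constant $1-1/\sqrt e$ is therefore best possible for all $t\le n-\sqrt{2n}$, and the correct constant starts to decrease at that point. For $3\le n-t<u_0$ we do not determine the exact threshold, although Theorem~\ref{thm:stab} still applies.

The two theorems give analogues of the complete intersection theorem~\cite{AK97} and the complete nontrivial intersection theorem~\cite{AK96} of Ahlswede and Khachatrian. A family is \emph{nontrivial} if it lies in no canonical family.

\begin{corollary}\label{cor:complete}
There is an absolute constant $n_0$ such that the following hold for $n\ge n_0$.
\begin{enumerate}
\item[(i)] For $1\le t\le n$, every largest $t$-intersecting family of $\cM$ is a Frankl family.
\item[(ii)] For $1\le t\le n-3$, the largest nontrivial $t$-intersecting families of $\cM$ have size $\max\{h_0,a_1,\dots,a_{\lfloor (n-t)/2\rfloor}\}$. Each is a family $\cH_{T,Y}$ with $r=0$ or a family $\cA_T$ with $r\ge1$.
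\item[(iii)] If $G=K_{2n}$ and $2n\ge 3t+2$, then every largest $t$-intersecting family is canonical.
\end{enumerate}
\end{corollary}

A complete intersection theorem for uniform set partitions, and in particular for perfect matchings of $K_{2n}$, was proposed by Meagher and Moura~\cite{MM05}; see also the preprint~\cite{Mea09}. Part (iii) proves a conjecture of Godsil and Meagher~\cite[Conjecture 16.14.2]{GM} for all but finitely many pairs $(n,t)$. That conjecture was known for $t=2$~\cite{FMS,CDFL} and for $n$ large in terms of $t$~\cite{Lin18b}. Kupavskii~\cite{Kup23} has used spread approximations to treat several classes of set partitions, in ranges where the canonical families are extremal.

More is known for $K_{n,n}$, that is, for permutations. After the work of Deza and Frankl~\cite{DF77}, Ellis, Friedgut, and Pilpel~\cite{EFP}, and many others, including~\cite{KZ,Kup24,Sae}, Keller, Kupavskii, Lifshitz, and Sheinfeld~\cite{KKLS} recently proved the case $\beta=1$ of Theorem~\ref{thm:stab} and Corollary~\ref{cor:complete}(i). Theirs is the closest earlier result, and for those two statements about permutations we contribute only a shorter proof. The exact threshold for permutations was found by Ellis~\cite{Ell12,Ell11} for fixed $t$, and by Wen and Lv~\cite{WL} for $t\le n/400$. Theorem~\ref{thm:main} extends this range to $t\le n-u_0$.

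Our proof belongs to the spread approximation method of Kupavskii and Zakharov~\cite{KZ}. From it we take the extraction of spread subfamilies and the use of the spread lemma to find disjoint sets. The proof in~\cite{KKLS} encodes a permutation by its moved points and their images, which amounts to taking its symmetric difference with the identity, and then applies iterated approximation and peeling in three ranges of $t$. We instead take symmetric differences with an arbitrary center, and we sort the members of a family by the largest radius of a spread subfamily containing them. This needs no iteration and treats all $t$ together. The plan of passing from an approximate structure theorem to an exact one by counting the members excluded by an outsider follows Ellis~\cite{Ell12} and Lindzey~\cite{Lin18a}.

\section{Combinatorial Preliminaries}

Put $u:=n-t$. Unless stated otherwise we assume $3\le u<n$. Set
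\[
p:=\min\{1/u,\ u/n\},\qquad\text{so that}\qquad 1/n\le p\le 1/\sqrt n.
\]

Deleting the vertices of $n-k$ disjoint edges from $G$ leaves a graph $G_k$, which is $K_{2k}$ or $K_{k,k}$. It has $\nu_k:=q_1q_2\cdots q_k$ perfect matchings, where $q_i:=\beta(i-1)+1$ and $\nu_0:=1$. Let $d(k,j)$ be the number of these that avoid $j$ given disjoint edges, and let $d_k:=d(k,k)$ be the derangement number. Inclusion--exclusion gives $d(k,j)/\nu_k=\sum_i(-1)^i\binom ji\nu_{k-i}/\nu_k$. The absolute value of the $i$th term is at most $1/i!$, and for fixed $i$ it is $(j/\beta k)^i/i!+o(1)$. Hence, as $k\to\infty$ and uniformly in $0\le j\le k$,
\begin{equation}\label{eq:der}
d(k,j)=\big(e^{-j/(\beta k)}+o(1)\big)\nu_k.
\end{equation}
Since $d(k,j)-d(k,j+1)=d(k-1,j)$, we also have, uniformly in $j<k$,
\begin{equation}\label{eq:derratio}
\frac{d(k,j+1)}{d(k,j)}=1-\frac{1+o(1)}{q_k}.
\end{equation}

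We regard sets of edges as points of the hypercube $2^{E(G)}$, with distance $|A\sd B|$. A family of perfect matchings is $t$-intersecting exactly when its diameter is at most $2u$. For $m\in\cM$ and any edge set $T$,
\begin{equation}\label{eq:dist}
|m\sd T|=n-|T|+2|T\setminus m|.
\end{equation}
In particular, $\cA_T=\{m\in\cM:|m\sd T|\le u\}$ is a ball of radius $u$.

We need to compare balls of different radii. For $0\le 2r\le\rho\le u$, let
\[
b(\rho,r):=\binom{n-\rho+2r}{r}\nu_{\rho-r},\qquad b_\rho:=\max_r b(\rho,r).
\]
If $T$ is a matching with $n-\rho+2r$ edges, then a perfect matching within distance $\rho$ of $T$ contains some $|T|-r$ edges of $T$. So there are at most $b(\rho,r)$ such perfect matchings.

\begin{lemma}\label{lem:growth}
For $0\le 2r\le\rho<u$ we have
\[
b(\rho+1,r)\ge\frac{\rho+1}{4}\,b(\rho,r),\qquad\text{and}\qquad b(\rho+1,r+1)\ge\frac{2n}{\rho+1}\,b(\rho,r)\quad\text{if } 2r<\rho.
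\]
Consequently:
\begin{enumerate}
\item[(a)] $b(\rho+2,r+1)\ge (n/4)\,b(\rho,r)$ if $\rho+2\le u$;
\item[(b)] $b_{u-\delta}\le\min\{(4/n)^{\lfloor\delta/2\rfloor},(11/u)^\delta\}\,b_u$ for $0\le\delta\le u$;
\item[(c)] $b(u-1,r)\le 4p\,b_u$ if $2r<u-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=n-\rho+2r$. The two ratios are
\[
\frac{N-r}{N}\,q_{\rho-r+1}\ge\frac{\rho-r+1}{2}\ge\frac{\rho+2}{4},\qquad
\frac{N+1}{r+1}=\frac{n-\rho-1}{r+1}+2\ge\frac{2n}{\rho+1},
\]
where the last step uses $2(r+1)\le\rho+1$. Applying one after the other gives (a), and taking $\rho=u-1$ gives (c). The first ratio also shows that $b_{u-1}\le b_u$, which together with (a) gives the first bound in (b). The second bound follows from $u(u-1)\cdots(u-\delta+1)\ge(u/e)^\delta$ and $4e<11$.
\end{proof}

Whenever a Frankl family $\cA_T$ is under discussion, we write
\[
N:=|T|=t+2r,\qquad w:=|U|/2=u-2r,\qquad k:=u-r,\qquad X(m):=m\sd T.
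\]
Note that $k\ge u/2\ge r$ and $k\ge2$. The \emph{boundary} $\cS_T:=\{m:|T\setminus m|=r\}$ has $\binom Nr d(k,r)$ members. Since $d_k>0$ for $k\ge2$, equation~\eqref{eq:der} shows that this number is $\Theta(b(u,r))$. If $r\geq1$, then $\cA_T\setminus\cS_T$ has at most $b(u-2,r-1)$ members. Lemma~\ref{lem:growth}(a) therefore gives
\begin{equation}\label{eq:sizes}
a_r=(1+O(1/n))\,|\cS_T|=\Theta(b(u,r)),\qquad M=\Theta(b_u),
\end{equation}
with absolute implied constants. More generally, if $R\subseteq T$ and $P$ is a matching inside $U$, then choosing $T\setminus m$ first shows that
\begin{equation}\label{eq:avoid}
|\{m\in\cS_T:\tr(m)\cap(R\cup P)=\emptyset\}|=\binom{N-|R|}{r}\,d(k,r+|P|).
\end{equation}

An \emph{outsider} is a perfect matching $m_0\notin\cA_T$. Its \emph{excess} is $|T\setminus m_0|-r\ge1$.

\begin{lemma}\label{lem:compatible}
Let $m\in\cS_T$ and let $m_0$ be an outsider of excess $s$. Then $|m\cap m_0|\ge t$ if and only if $|X(m)\cap X(m_0)|\ge s$. If $s=1$, then this is equivalent to $\tr(m)\cap\tr(m_0)\ne\emptyset$, and $\tr(m_0)$ is contained in a full trace.
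\end{lemma}

\begin{proof}
The first claim holds because $|m\sd m_0|=u+(u+2s)-2|X(m)\cap X(m_0)|$.

Each trace is a subset of the corresponding set $X$. Conversely, let $f\in X(m)\cap X(m_0)$. If $f\in T$ or $f\subseteq U$, then $f$ lies in both traces. Otherwise $f$ belongs to both matchings and touches an edge of $T$, and that edge lies in both traces. (When $r=0$, only the case $f\subseteq U$ occurs.)

Now let $s=1$. If $r\ge1$, extend $m_0[U]$ to a perfect matching of $G[U]$ to obtain a full trace. If $r=0$, the two ends of the edge in $T\setminus m_0$ are matched into $U$, so $m_0[U]$ is already a full trace.
\end{proof}

We next check the basic properties of $\cH_{T,Y}$. It contains $\beta t$ outsiders if $r=0$, and $d_{r+1}$ outsiders if $r\ge1$. By~\eqref{eq:avoid},
\begin{equation}\label{eq:h}
h_0=\nu_u-d_u-d_{u-1}+\beta t,\qquad h_r=a_r-\binom{t+r-1}{r}d_{u-r}+d_{r+1}\quad(r\ge1),
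\end{equation}
where $a_r=\sum_{i=0}^r\binom{t+2r}{i}d(u-2r+i,i)$. For $\beta=2$, $t=1$, and $r=0$ we recover the example in~\cite{Lin18a}, and for $\beta=1$ and $r=0$ the one in~\cite{Ell11}.

\begin{lemma}\label{lem:example}
The family $\cH_{T,Y}$ is $t$-intersecting. If $r\le t$ and $u\ge14$, then it lies in no Frankl family.
\end{lemma}

\begin{proof}
Two outsiders in $\cH_{T,Y}$ share at least $n-\max\{3,r+1\}\ge t$ edges. Each of these outsiders is within distance $(u+2)+(u-2)$ of every member of $\cA_T\setminus\cS_T$. Lemma~\ref{lem:compatible} handles the members of $\cS_T$, so the family is $t$-intersecting.

Suppose that $\cH_{T,Y}\subseteq\cA_{T'}$, and let $W=T\sd T'$. Since $\cH_{T,Y}$ contains an outsider, $W\ne\emptyset$. Fix $f\in Y$. As $N\ge3r$, there are $r$-sets $R_1,R_2,R_3\subseteq T$ whose pairwise intersections all equal $\{f\}\cap T$. For $i=1,2,3$ in turn, complete $(T\setminus R_i)\cup(\{f\}\setminus T)$ to a perfect matching $m_i$, adding no edge of $T$ or of an earlier $m_j$. This requires a perfect matching in some $G_\ell$, $\ell\ge6$, from which a subgraph of maximum degree at most $3$ has been removed. One exists by Dirac's theorem or Hall's theorem.

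Each $m_i$ lies in $\cS_T\cap\cH_{T,Y}$, and the sets $X(m_i)$ pairwise meet in $\{f\}$. From $|X(m_i)\sd W|=|m_i\sd T'|\le u=|X(m_i)|$ we get $|X(m_i)\cap W|\ge|W|/2$. Summing over $i$ gives
\[
\tfrac32|W|\le|W|+2\,|W\cap\{f\}|.
\]
Thus $f\in W$ and $|W|\le4$. Since $f\in Y$ was arbitrary, $|Y|\le4$, which contradicts $|Y|\ge u/2$.
\end{proof}

\section{The Frankl Families and the Outsider Bounds}

In this section we estimate how much of a Frankl family can coexist with an outsider. The answer is governed by
\[
\lambda:=\frac{r^2}{N}+\frac{w}{q_k}.
\]
Asymptotic statements refer to a sequence of instances with $n\to\infty$. We pass to subsequences freely, so we may assume that $u$ is constant or tends to infinity, and that
\[
u/\sqrt n\to x\in[0,\infty].
\]
Implied constants in arguments about such a sequence may depend on the sequence. We first show that all large Frankl families have nearly the same value of $\lambda$.

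\begin{lemma}\label{lem:param}
Suppose that $a_r=\Omega(M)$.
\begin{enumerate}
\item[(a)] Either $r=0$ or $r/N=\Theta(p)$. In particular, $r=o(N)$, and $r\le t$ for large $n$.
\item[(b)] If $x=0$, then $r=\lfloor u/2\rfloor$ for large $n$.
\item[(c)] If $u\to\infty$, then $\lambda\to\min\{1/\beta,x^2/4\}$ and $\lambda=\Omega(up)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le i<\lfloor u/2\rfloor$ we have
\begin{equation}\label{eq:g}
g(i):=\frac{b(u,i+1)}{b(u,i)}=\frac{(t+2i+2)(t+2i+1)}{(i+1)(t+i+1)\,q_{u-i}}=\Theta\left(\frac{t+2i+2}{(i+1)u}\right).
\end{equation}
By~\eqref{eq:sizes}, the ratios $b(u,r')/b(u,r)$ are bounded uniformly in $r'$. If $r\ge1$, it follows that $g(r-1)=\Omega(1)$, so $r/N=O(1/u)$. Also $r/(t+2r)\le u/(2n)$, and hence $r/N=O(p)$.

If $r=\lfloor u/2\rfloor$, then $r/N\ge u/(3n)\ge p/3$. If $r<\lfloor u/2\rfloor$, then $g(r)=O(1)$, so $N=O((r+1)u)$. This gives $r/N=\Omega(1/u)$ when $r\ge1$, and it gives $n\le N+u=O(u^2)$ for every such $r$. We have proved (a) and (b).

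We turn to (c). If $x=0$, then (b) gives $\lambda\to0$ and $\lambda\ge r^2/n=\Omega(up)$. If $x>0$, it suffices to find the limit of $\lambda$, since $up\le1$. If $x=\infty$, then $r=O(n/u)=o(u)$, so $r^2/N=O(r/u)\to0$ and $w/q_k\to1/\beta$.

Finally, let $0<x<\infty$. We may assume $r/\sqrt n\to y\in[0,x/2]$, so that
\[
\lambda\to y^2+\frac{x-2y}{\beta(x-y)}.
\]
Put $\gamma=\beta y(x-y)$. By~\eqref{eq:g}, $1/g(i)\to\gamma$ whenever $i-r$ stays bounded. If $\gamma>1$, then $y>0$ and $b(u,r-L)/b(u,r)\to\gamma^L$ for each fixed $L$, which contradicts uniform boundedness. If $\gamma<1$ and $y<x/2$, then the ratios $b(u,r+L)/b(u,r)$ give the same contradiction. Two cases remain. If $y=x/2$ and $\gamma\le1$, then $\lambda\to x^2/4\le1/\beta$. If $y<x/2$ and $\gamma=1$, then $\lambda\to y^2+y(x-2y)=y(x-y)=1/\beta<x^2/4$.
\end{proof}

\begin{lemma}\label{lem:markov}
Let $\cA_T$ be any Frankl family, let $m_0$ be an outsider of excess $s$, and let $m$ be uniformly random in $\cS_T$. Then
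\[
\Pr[\,|m\cap m_0|\ge t\,]\le\lambda/s+O(r/N).
\]
\end{lemma}

\begin{proof}
The set $R=T\setminus m$ is a uniformly random $r$-subset of $T$. Given $R$, the set $m\setminus T$ is a uniformly random perfect matching of a copy of $G_k$, subject to avoiding $R$. If such a matching contains a given edge $vv'$, there are $q_k-1$ ways to replace $vv'$ and another edge $zz'$ by $vz$ and $v'z'$. At most two of them create an edge of $R$, and none does if $v,v'\in U$. The new matching determines the old one. So, given $R$, an edge lies in $m\setminus T$ with probability $O(1/k)$, and with probability at most $1/q_k$ if it is inside $U$.

The set $X(m_0)$ consists of $r+s$ edges of $T$, at most $w$ edges inside $U$, and at most $2(r+s)$ other edges. An edge of the last kind touches some $f\in T$, and it can lie in $m$ only if $f\in R$. Since $r\le k$,
\[
\mathbb E\,|X(m)\cap X(m_0)|\le\frac{(r+s)r}{N}+\frac{w}{q_k}+O\left(\frac{(r+s)r}{Nk}\right)=\lambda+O\left(\frac{sr}{N}\right).
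\]
Now apply Lemma~\ref{lem:compatible} and Markov's inequality.
\end{proof}

For outsiders of excess one we need a sharper estimate, together with a lower bound on the cost of having two different traces.

\begin{lemma}\label{lem:trace}
Suppose that $u\to\infty$ and $a_r=\Omega(M)$. Let $Y$ be a full trace and let $m$ be uniformly random in $\cS_T$.
\begin{enumerate}
\item[(a)] $\Pr[\tr(m)\cap Y\ne\emptyset]=(1+o(1))(1-e^{-\lambda})$.
\item[(b)] If $Y'$ is the trace of an outsider of excess one and $j=|Y\setminus Y'|\ge1$, then $\tr(m)$ meets $Y$ and avoids $Y'$ with probability $\Omega(jp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Y=R\cup P$ and $Y'=R'\cup P'$, where $R,R'\subseteq T$ and $P,P'$ lie inside $U$. By~\eqref{eq:avoid}, \eqref{eq:derratio}, and $r=o(N)$,
\[
\Pr[\tr(m)\cap Y=\emptyset]=\frac{d(k,r+|P|)}{d(k,r)}\prod_{i=0}^{r-1}\left(1-\frac{r+1}{N-i}\right)
=\exp\left(-(1+o(1))\left(\frac{|P|}{q_k}+\frac{r(r+1)}{N}\right)\right).
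\]
Here $|P|=w$, unless $r=0$ and $|P|=w-1=u-1$. Also $r/N=O(p)=o(\lambda)$ by Lemma~\ref{lem:param}. So the probability is $e^{-(1+o(1))\lambda}$, which proves (a).

Since $Y'$ is contained in a full trace and $\lambda=O(1)$, it also follows that $\tr(m)$ avoids $Y'$ with probability $\Omega(1)$. Note that $j\le|Y|\le k+1$, so $jp=O(1)$.

Suppose first that $|R\setminus R'|\ge j/2$, which forces $r\ge1$. By~\eqref{eq:avoid}, given that $\tr(m)$ avoids $Y'$, it also avoids $R$ with probability at most $(1-j/(2N))^r$. This is $1-\Omega(jp)$ by Lemma~\ref{lem:param}(a), as required.

Otherwise $|P\setminus P'|\ge j/2$. Choose $\ell=\min\{\lceil j/2\rceil,\lfloor k/3\rfloor\}=\Omega(j)$ edges of $P\setminus P'$. With probability $\Omega(1)$ the set $T\setminus m$ is disjoint from $R'$; fix such a value of it. In the corresponding copy of $G_k$, each chosen edge lies in at least $d_{k-1}$ perfect matchings that avoid the matching $(T\setminus m)\cup P'$, and $d_{k-1}\ge\nu_{k-1}/3$ for large $k$. Any two chosen edges lie in at most $\nu_{k-2}$ of them. So at least
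\[
\ell\,\nu_{k-1}/3-\binom\ell2\nu_{k-2}\ge\ell\,\nu_{k-1}/6
\]
of them contain a chosen edge. The conditional probability of the required event is thus at least $\ell/(6q_k)=\Omega(jp)$.
\end{proof}

\section{The Hypercube and the Spread Lemma}

A nonempty family $\cX$ of sets is \emph{$\kappa$-spread} if every set $S$ is contained in at most $\kappa^{-|S|}|\cX|$ of its members. We use the following sharpened form of a lemma of Alweiss, Lovett, Wu, and Zhang. It is a special case of the version stated in~\cite{KZ}.

\begin{theorem}[The Spread Lemma~\cite{ALWZ,FKNP}]\label{thm:spread}
There is an absolute constant $C_0$ with the following property. Let $\ell\ge2$, and let $\cX$ be a $(C_0\log_2\ell)$-spread family of subsets of a finite set $E$, each of size at most $\ell$. Then a uniformly random subset of $E$ contains a member of $\cX$ with probability at least $3/4$.
\end{theorem}

We may assume that $C_0\ge12$. Fix
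\[
\kappa:=2C_0\log_2(2u)\ge24.
\]
A \emph{cluster} with \emph{center} $T\subseteq E(G)$ and \emph{radius} $\rho$ is a nonempty family $\cP\subseteq\cM$ such that the sets $m\sd T$, $m\in\cP$, all have size $\rho$ and form a $\kappa$-spread family. Its \emph{defect} is $u-\rho$. For example, $\{m\}$ is a cluster with center $m$ and defect $u$.

\begin{lemma}\label{lem:center}
The center $T$ of a cluster of radius $\rho$ is a matching, and $|T|=n-\rho+2r$ for some integer $0\le r\le\rho/2$. In particular, if $\rho\le u$, then the cluster has at most $b_\rho$ members.
\end{lemma}

\begin{proof}
Each edge of $T$ is missing from at most a $1/\kappa$ fraction of the members. So any two edges of $T$ lie in a common perfect matching and are disjoint. The rest follows from~\eqref{eq:dist} and $|T|\le n$.
\end{proof}

The next lemma is the usual extraction of a spread subfamily. In our setting, extraction moves the center.

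\begin{lemma}\label{lem:extract}
Let $\cL\subseteq\cM$ be a nonempty family whose members are all at distance $\rho$ from some $T\subseteq E(G)$. Then $\cL$ contains a cluster $\cP$, of some radius $\rho'\le\rho$, with $|\cL|\le\kappa^{\rho-\rho'}|\cP|$.
\end{lemma}

\begin{proof}
For $S\subseteq E(G)$, let $\cL_S=\{m\in\cL:S\subseteq m\sd T\}$. Choose $S$ maximal under inclusion subject to $|\cL_S|\ge\kappa^{-|S|}|\cL|$; the empty set satisfies this inequality. For $m\in\cL_S$ we have $m\sd(T\sd S)=(m\sd T)\setminus S$. If $S'$ is nonempty and disjoint from $S$, then maximality gives $|\cL_{S\cup S'}|<\kappa^{-|S'|}|\cL_S|$. So $\cL_S$ is a cluster with center $T\sd S$ and radius $\rho-|S|$.
\end{proof}

In a $t$-intersecting family, clusters of small defect must have nearby centers.

\begin{lemma}\label{lem:near}
Let $\cP$ and $\cP'$ be clusters contained in a $t$-intersecting family, with centers $T,T'$ and defects $\delta,\delta'$. Then $\delta,\delta'\ge0$ and
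\[
|T\sd T'|\le\tfrac32(\delta+\delta').
\]
\end{lemma}

\begin{proof}
Let $\rho$ and $\rho'$ be the radii. Two independent random sets of the form $m\sd T$, $m\in\cP$, share at most $\rho/\kappa$ elements on average. So some two members of $\cP$ are at distance at least $2\rho(1-1/\kappa)\ge\rho$. Thus $\rho\le2u$, and likewise $\rho'\le2u$.

Let $W=T\sd T'$. The average of $|(m\sd T)\cap W|$ over $m\in\cP$ is at most $|W|/24$. Hence at least half of the sets $m\sd T$ have at most $|W|/12$ elements in $W$. These sets form a $(\kappa/2)$-spread family $\cX$. Define $\cX'$ from $\cP'$ and $T'$ in the same way. By Theorem~\ref{thm:spread}, with probability at least $1/2$, a random subset of $E(G)$ contains a member of $\cX$ while its complement contains a member of $\cX'$. So there are disjoint sets $X=m\sd T\in\cX$ and $X'=m'\sd T'\in\cX'$. For these,
\[
2u\ge|m\sd m'|=|(X\cup X')\sd W|=\rho+\rho'+|W|-2|(X\cup X')\cap W|\ge\rho+\rho'+\tfrac23|W|.
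\]
This is the stated inequality. Applying it to a cluster and itself shows that defects are nonnegative.
\end{proof}

\section{Proof of the Key Lemma}

Our results rest on the following approximate structure theorem. For $K_{2n}$ and $t=1$ it gives the key lemma of~\cite{Lin18a}. We first deduce the results of the introduction from it, and then prove it.

\begin{lemma}[Key Lemma]\label{lem:key}
There are absolute constants $C$ and $n_1$ such that the following holds for $n\ge n_1$ and $1\le t\le n-3$. For every $t$-intersecting family $\cF\subseteq\cM$ there is a Frankl family $\cA_T$ with
\[
|\cF\setminus\cA_T|\le C\,p\,M(n,t).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider any sequence of pairs $(n,t)$ with $u\to\infty$. For each pair, let $\cF$ be any largest $t$-intersecting family that lies in no Frankl family. It suffices to prove the conclusions for all late terms of some subsequence, so assume $u/\sqrt n\to x$. Put $\theta=1-\exp(-\min\{1/\beta,x^2/4\})$.

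Choose $r^*$ with $a_{r^*}=M$. Then $r^*\le t$ by Lemma~\ref{lem:param}(a), so Lemma~\ref{lem:example} gives $|\cF|\ge H\ge h_{r^*}$. By~\eqref{eq:sizes} and Lemmas~\ref{lem:param}(c) and~\ref{lem:trace}(a),
\begin{equation}\label{eq:lower}
H\ge(\theta-o(1))M\qquad\text{and}\qquad H=\Omega(upM).
\end{equation}
Let $\cA_T$, with $|T|=t+2r$, be given by the key lemma. Then $|\cF\cap\cA_T|=\Omega(upM)$, and $\cF$ contains an outsider.

\medskip\noindent\emph{Step 1: $a_r=\Omega(M)$.}
This is immediate if $x>0$, since then $up=\Omega(1)$. Let $x=0$, so that $up=u^2/n$ and $r^*=\lfloor u/2\rfloor$. Suppose that $r=r^*-i$ with $i\ge1$. By~\eqref{eq:sizes} and~\eqref{eq:g}, we have $a_r=O((C_1u^2/n)^iM)$ for a constant $C_1$, and so $i\,a_r=O(upM)$. Since $w\le2i+1$, Lemma~\ref{lem:markov} and~\eqref{eq:sizes} give
\[
|\cF\cap\cA_T|\le\big(\lambda+O(r/N)+O(1/n)\big)a_r=O\left(\frac{u^2}{n}+\frac iu\right)a_r=o(upM),
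\]
a contradiction. Hence $r=r^*$ in this case.

Lemmas~\ref{lem:param} and~\ref{lem:trace} now apply to $\cA_T$. In particular, $r\le t$, so $|\cF|\ge h_r$. Also $p=o(\lambda)$ and $\lambda\le1+o(1)$.

\medskip\noindent\emph{Step 2: every outsider in $\cF$ has excess one.}
Otherwise Lemma~\ref{lem:markov}, \eqref{eq:sizes}, and the key lemma give
\[
|\cF|\le(\lambda/2+O(p))|\cS_T|=(1/2+o(1))\lambda|\cS_T|.
\]
On the other hand, $1-e^{-\lambda}\ge(1-1/e-o(1))\lambda$ because $\lambda\le1+o(1)$. So Lemma~\ref{lem:trace}(a) gives $h_r\ge0.6\,\lambda|\cS_T|$, which contradicts $|\cF|\ge h_r$.

\medskip\noindent\emph{Step 3: all outsiders in $\cF$ have the same full trace.}
Choose a full trace $Y$ that contains the trace of some outsider in $\cF$. By Lemma~\ref{lem:compatible}, $\cF\cap\cA_T\subseteq\cH_{T,Y}$. Let
\[
j:=\max\{|Y\setminus\tr(m')|:m'\in\cF\setminus\cA_T\},
\]
and suppose that $j\ge1$. By Lemmas~\ref{lem:compatible} and~\ref{lem:trace}(b), $\cF$ misses $\Omega(jpM)$ members of $\cH_{T,Y}$. Since $|\cF|\ge|\cH_{T,Y}|$, it follows that
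\begin{equation}\label{eq:many}
|\cF\setminus\cA_T|=\Omega(jpM).
\end{equation}
The key lemma now forces $j=O(1)$.

Every outsider $m'\in\cF$ has $|\tr(m')|\le|Y|$, and hence $|\tr(m')\sd Y|\le2j$. So only $n^{O(1)}$ traces occur. If $r=0$, each trace belongs to at most $\beta t$ of these outsiders. If $r\ge1$, the trace of $m'$ determines $m'\cap T$ and at least $w-j$ edges inside $U$, so it belongs to at most $\nu_{r+1+j}$ of them. In both cases $|\cF\setminus\cA_T|\le n^{O(1)}\nu_r$. But Lemma~\ref{lem:growth}(b) gives
\[
\nu_r=b(r,0)\le(4/n)^{\lfloor u/4\rfloor}b_u.
\]
As $u\to\infty$, we get $|\cF\setminus\cA_T|=o(M/n)$, which contradicts~\eqref{eq:many}. Hence $j=0$, and every outsider in $\cF$ has trace $Y$.

\medskip
We have shown that $\cF\subseteq\cH_{T,Y}$. Since $|\cF|\ge H\ge h_r$, it follows that $\cF=\cH_{T,Y}$ and $|\cF|=H$. Finally, the key lemma, \eqref{eq:sizes}, and Lemmas~\ref{lem:param}(c) and~\ref{lem:trace}(a) give
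\begin{equation}\label{eq:upper}
H=|\cF|=(\theta+o(1))\,a_r\le(\theta+o(1))M.
\end{equation}
Together with~\eqref{eq:lower}, this proves the asymptotic formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Take a sequence of counterexamples $\cF$ with $\epsilon$ fixed and $n\to\infty$. By Theorem~\ref{thm:main}, $u$ is bounded, so we may assume it is constant.

If $u\le1$, then $|\cF|\le1$. If $u=2$, fix $m\in\cF$. Every other member arises by rematching the four ends of a pair of edges of $m$. Members arising from different pairs share at most $n-3$ edges, so only one pair is used. In both cases $\cF$ lies in a canonical family.

Let $u\ge3$, and take $\cA_T$ from the key lemma. Then $|\cF\setminus\cA_T|=o(M)$, so $a_r=\Omega(M)$. Lemma~\ref{lem:param}(b) gives $w\le1$, and hence $\lambda\le1/q_2+o(1)$. Since $\cF$ contains an outsider, Lemma~\ref{lem:markov} and~\eqref{eq:sizes} give $|\cF|\le(1/(\beta+1)+o(1))M$. This is a contradiction, because $1/(\beta+1)<1-e^{-1/\beta}$.
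\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Part (i) follows from Theorem~\ref{thm:stab} with $\epsilon=1/4$.

For (ii), we first check that $\cA_T$ is nontrivial when $r\ge1$. Extend $T$ to a perfect matching $m^*\in\cA_T$. Deranging the $k\ge2$ edges formed by $m^*\setminus T$ and any $r$ edges of $T$ gives another member, so no edge lies in all members. For $u<u_0$, part (ii) now follows from (i) and Lemma~\ref{lem:param}(b). For $u\ge u_0$, a largest nontrivial family $\cF$ has at least the stated size, by Lemma~\ref{lem:example}. If $\cF$ lies in a Frankl family, then it equals one with $r\ge1$. Otherwise it is extremal in Theorem~\ref{thm:main}. Taking $u_0$ large, \eqref{eq:upper} then shows that $\cF=\cH_{T,Y}$ with $|\cF|<a_r$, which forces $r=0$.

In (iii) we have $t+2\le2u$, so $n\le3u$ and
\[
a_1=\big(1+(t+2)(2u-4)\big)\nu_{u-2}<(2u-1)(2u-3)\nu_{u-2}=a_0.
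\]
By~\eqref{eq:g}, $g(i)\le(1+o(1))/(i+1)$ for $i\le4$, and $g(i)\le6/(i+1)\le1$ for $i\ge5$. So $a_r\le b(u,r)\le(1/2+o(1))a_0$ for all $r\ge2$, and (i) completes the proof.
\end{proof}

It remains to prove the key lemma. The members that lie in a cluster of defect at most one will essentially fill a single ball. The others fall into classes that are confined to small balls and contain no cluster of large radius, and this makes them few.

\begin{proof}[Proof of the Key Lemma]
All clusters in this proof are subfamilies of $\cF$, and all implied constants are absolute. For $0\le\delta\le u$, let $\cF_\delta$ be the set of $m\in\cF$ such that the least defect of a cluster containing $m$ is $\delta$. Singletons are clusters and defects are nonnegative, so these sets partition $\cF$.

We first bound the classes with $\delta\ge2$. Suppose that $\cF_\delta\neq\emptyset$, and fix the center $T_\delta$ of one cluster of defect $\delta$. By Lemma~\ref{lem:near}, the center of every other such cluster is within distance $3\delta$ of $T_\delta$. So each member of $\cF_\delta$ is within distance $(u-\delta)+3\delta=u+2\delta$ of $T_\delta$.

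Let $\cL_\rho$ be the set of members of $\cF_\delta$ at distance exactly $\rho$ from $T_\delta$. If it is nonempty, Lemma~\ref{lem:extract} finds a cluster inside it. The defect $\delta'$ of this cluster is at least $\delta$, by the definition of $\cF_\delta$. By Lemma~\ref{lem:center}, $|\cL_\rho|\le\kappa^{\rho-u+\delta'}b_{u-\delta'}$. Summing over $\rho\le u+2\delta$, and then over $\delta$, gives
\[
|\cF_\delta|\le2\kappa^{2\delta}\sum_{\delta'=\delta}^u\kappa^{\delta'}b_{u-\delta'},\qquad
\sum_{\delta=2}^u|\cF_\delta|\le4\sum_{\delta=2}^u\kappa^{3\delta}b_{u-\delta}.
\]
We now apply Lemma~\ref{lem:growth}(b), recalling that $\kappa=O(\log u)$ and that $n$ is large. If $u\le\sqrt n$, the last sum is at most
\[
2\kappa^3b_u\sum_{i\ge1}(4\kappa^6/n)^i=O(\kappa^9/n)\,b_u=O(u/n)\,b_u.
\]
If $u>\sqrt n$, it is at most
\[
b_u\sum_{\delta\ge2}(11\kappa^3/u)^\delta=O(\kappa^6/u^2)\,b_u=O(1/u)\,b_u.
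\]
In both cases $\sum_{\delta\ge2}|\cF_\delta|=O(pM)$ by~\eqref{eq:sizes}.

We must still place all but $O(pM)$ members of $\cF_0\cup\cF_1$ in one Frankl family. Suppose that some cluster has defect zero, and let $T$ be its center. By Lemma~\ref{lem:center}, $T$ is a matching with $t+2r$ edges for some $r\ge0$. By Lemma~\ref{lem:near}, every cluster of defect zero has center $T$, and every cluster of defect one has its center within distance one of $T$. Thus $\cF_0\cup\cF_1\subseteq\cA_T$.

So assume that $\cF_0=\emptyset$, and let $Z_1,\dots,Z_\ell$ be the distinct centers of the clusters of defect one. They are matchings with $|Z_i|=t+1+2r_i$, where $0\le 2r_i\le u-1$. Their pairwise distances are even, and at most $3$ by Lemma~\ref{lem:near}, so they all equal $2$.

Suppose that $\ell\ge5$. The sets $Z_i\sd Z_1$, $i\ge2$, are at least four distinct, pairwise intersecting sets of size two, so they have a common element $f$. Then $T:=Z_1\sd\{f\}$ is at distance one from every $Z_i$. Each edge of $T$ is missing from at most one $Z_i$, so any two edges of $T$ lie in a common $Z_i$. Hence $T$ is a matching, of size $t+2r_1$ or $t+2r_1+2$, and $\cF_1\subseteq\cA_T$.

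Suppose finally that $\ell\le4$. Distinct perfect matchings are at distance at least $4$, so at most one $Z_i$ is perfect. If one is, then $u-1$ is even, and we obtain $T$ by deleting an edge from it. The Frankl family $\cA_T$ then contains all clusters of defect one with that center. If none is, let $T$ be any matching with $t$ edges. Each $Z_i$ that is not perfect has $2r_i<u-1$. By Lemma~\ref{lem:growth}(c), at most $b(u-1,r_i)\le4p\,b_u$ perfect matchings lie within distance $u-1$ of it. Therefore $|\cF_1\setminus\cA_T|\le16p\,b_u=O(pM)$, as required.
\end{proof}

\end{document}
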